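# Universal Directionally-Unbiased Optical Devices with an Asymptotically Minimal Number of Beam Splitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reck and Clements meshes implement an arbitrary $N\times N$ unitary matrix with $N(N-1)$ balanced beam splitters. Directionally-unbiased multiports save hardware by letting light reverse direction, but the small designs reach only restricted families of matrices. This paper determines, to leading order, the cost of a universal device made of balanced beam splitters, mirrors and phase shifters. One layout with fewer than $N(N+25)/3$ beam splitters realizes every symmetric unitary scattering matrix exactly. A second layout with $\tfrac23N^2+O(N^{3/2}\log N)$ beam splitters realizes every unitary matrix in transmission, with no back-reflection. For large $N$ this removes one third of the beam splitters of the standard meshes. Both leading constants are optimal among all such networks, with any pattern of feedback. Without mirrors, the Reck count cannot be lowered at all.

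## 1. Introduction

Linear-optical quantum information processing relies on devices that apply a chosen unitary matrix to a set of spatial modes. The standard designs of Reck et al. [1] and Clements et al. [2] use $N(N-1)/2$ tunable two-mode mixers. Each mixer is a Mach–Zehnder interferometer, so the total is $N(N-1)$ balanced beam splitters. Later work has shortened these meshes [3], replaced the mixers by Fourier transforms [4], and traded spatial beam splitters for elements acting on internal modes [5]. Recirculating meshes have been proposed [6], and the matrices reachable by series and parallel connection of balanced couplers have been characterized [7].

Simon, Fitzpatrick and Sergienko introduced a different approach, the directionally-unbiased multiport, in which mirrors allow a photon to leave by any port [8]. Osawa, Simon and Sergienko showed that such multiports, and mirror-terminated tritters and quarters, produce the Grover and Fourier coins of quantum walks in three and four dimensions [9]. Their $N$-port has only $N$ beam splitters. They also observed that reversible designs give only symmetric matrices, and their comparison lists arbitrary unitaries as available only from directional meshes. Subsequent work includes a fiber three-port [10], and Y-couplers and interferometers based on unbiased scatterers [11,12]. To our knowledge, it has not been shown that reversing the light saves anything once universality is required.

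This paper shows that it does, and by how much. Let $B_{\rm sym}(N)$ be the least number of balanced beam splitters in an $N$-port layout that realizes every symmetric unitary matrix by a choice of phases. Let $B_{\rm uni}(N)$ be the corresponding number for a $2N$-port layout that realizes

$$
S_U=\begin{pmatrix}0&U^T\\U&0\end{pmatrix}\tag{1}
$$

for every $U\in U(N)$. This is the task performed by a Reck or Clements mesh. For $N\ge3$ we prove

$$
\frac{N(2N-1)}{6}\;\le\;B_{\rm sym}(N)\;<\;\frac{N(N+25)}{3},\tag{2}
$$

$$
\frac{2N^2}{3}-N\;\le\;B_{\rm uni}(N)\;\le\;\frac{2N^2}{3}+O(N^{3/2}\log N).\tag{3}
$$

The lower bounds hold for almost every individual target, even if the layout is designed for that target alone.

Several tools are borrowed. Ideal transformers, the Cayley transform and the sensitivity formula of Section 2.2 come from classical network theory [13,14]. Symmetric unitary matrices have been synthesized from fully connected reactance networks [15], and graph vertices from small auxiliary graphs [16]. Those constructions use other components and do not address this count. Counting parameters modulo operations that commute with a fixed gate follows the CNOT bounds of Shende, Markov and Bullock [17]. Section 4 uses evaluation and interpolation of polynomials, as in fast multiplication [18] and phase retrieval [19].

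## 2. Elementary Linear Optical Devices

### 2.1. Networks of Beam Splitters, Mirrors and Phase Shifters

All components are lossless and reciprocal, and operate at one frequency and polarization. Each port has an incoming amplitude $a$ and an outgoing amplitude $b$. A balanced beam splitter acts as

$$
\begin{pmatrix}b_3\\b_4\end{pmatrix}=H\begin{pmatrix}a_1\\a_2\end{pmatrix},\qquad
\begin{pmatrix}b_1\\b_2\end{pmatrix}=H\begin{pmatrix}a_3\\a_4\end{pmatrix},\qquad
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
$$

Other conventions differ only by phases at the ports. Every beam splitter port is attached to one of the following:

- a *link* to another beam splitter port, containing a phase shifter;
- a *mirror unit*, which reflects with an adjustable phase;
- an external *lead*, containing a phase shifter.

A *layout* specifies these connections, and a *setting* specifies the phases. Loops and crossings are allowed. We write $B$, $E$, $M$ and $n$ for the numbers of beam splitters, links, mirror units and leads, so $4B=2E+M+n$.

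Let $\Sigma$ be the direct sum of the beam splitter matrices, divided into blocks for lead ports ($e$) and other ports ($c$). Let $P$ be the symmetric unitary matrix of the links and mirrors, and let $\Delta$ contain the lead phases. The scattering matrix is

$$
S=\Delta\left[\Sigma_{ee}+\Sigma_{ec}P(I-T)^{-1}\Sigma_{ce}\right]\Delta,\qquad T=\Sigma_{cc}P.\tag{4}
$$

It is symmetric and unitary. A setting is *regular* if $I-T$ is invertible, that is, if there is no bound state.

Bound states cause no ambiguity. Since $T$ is a contraction, $V=\ker(I-T)$ equals $\ker(I-T^\dagger)$, so $T$ preserves $V$ and $V^\perp$. For $x\in V$, conservation of norm gives $\Sigma_{ec}Px=0$ and $\Sigma_{ce}^\dagger x=0$. Equation (4) therefore holds with the inverse taken on $V^\perp$. If $P$ is replaced by $e^{i\epsilon}P$, the setting is regular for small $\epsilon\ne0$, and $S$ is continuous at $\epsilon=0$. Hence **regular settings are dense, and every scattering matrix of a layout is a limit of scattering matrices at regular settings.**

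### 2.2. Response Matrices

At each port define

$$
q=\frac{a+b}{2},\qquad p=\frac{a-b}{2i}.
$$

When two ports are joined, their values of $q$ are equal and their values of $p$ are opposite. For a symmetric unitary $S$, the relation $b=Sa$ is invariant under complex conjugation of $(q,p)$, so it can be written with real coefficients. A beam splitter satisfies

$$
\begin{pmatrix}q_3\\q_4\end{pmatrix}=H\begin{pmatrix}q_1\\q_2\end{pmatrix},\qquad
\begin{pmatrix}p_3\\p_4\end{pmatrix}=-H\begin{pmatrix}p_1\\p_2\end{pmatrix}.\tag{5}
$$

A phase shifter satisfies

$$
\begin{pmatrix}q_2\\-p_2\end{pmatrix}=R(\theta)\begin{pmatrix}q_1\\p_1\end{pmatrix},\qquad
R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\\sin\theta&\cos\theta\end{pmatrix}.\tag{6}
$$

A mirror unit with $b=e^{i\phi}a$ imposes $q\sin\frac\phi2+p\cos\frac\phi2=0$. It can thus confine $(q,p)$ to any real line.

A device has *response matrix* $X$ if its port relation is $p=Xq$. The matrix $X$ is then real and symmetric, and

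$$
S=\mathcal C(X):=(I-iX)(I+iX)^{-1}.\tag{7}
$$

We call $F(q)=q^TXq$ the *form* of the device. For example, when $\sin\theta\neq0$, Equation (6) gives

$$
p_1=\frac{q_1\cos\theta-q_2}{\sin\theta},\qquad p_2=\frac{q_2\cos\theta-q_1}{\sin\theta}.\tag{8}
$$

A $\pi/2$ shifter therefore has the form $-2q_1q_2$.

Any unitary $U$ can be written as $e^{2i\gamma}\mathcal C(K)$ with $K$ Hermitian. Choose $\gamma$ so that $U'=e^{-2i\gamma}U$ does not have the eigenvalue $-1$, and put $K=-i(I-U')(I+U')^{-1}$. If $U$ is symmetric, then $K$ is real and symmetric. A phase $\gamma$ on every lead supplies the factor $e^{2i\gamma}$.

We also need the dependence of $F$ on a phase. Write $v=(q,p)^T$ at a port and $\omega(v,v')=qp'-pq'=(ba'-ab')/2i$. For two states of a component with a symmetric scattering matrix,

$$
\sum_{\rm ports}\omega(v,v')=0.\tag{9}
$$

Suppose the external values of $q$ determine the state of a network uniquely. Take two states with the same external $q$, at settings that differ by $\delta$ in one phase shifter. Sum $\omega$ over all ports of all components. Joined ports cancel, leaving $q^T(X'-X)q$. By Equation (9), only the altered shifter contributes. By Equation (6), its contribution is $\omega(v,v'-R(\delta)v')$, where $v,v'$ are the values at its first port. Dividing by $\delta$ and taking the limit gives

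$$
\frac{\partial F}{\partial\theta}=-(q_\theta^2+p_\theta^2).\tag{10}
$$

Here $q_\theta,p_\theta$ are the values at either port of that shifter, regarded as linear functions of the external $q$.

### 2.3. Taps, Adders and Scalers

Three useful devices each contain one beam splitter.

A *tap* has a mirror on port 4 imposing $q_4=0$. Up to phases, it is the vertex unit of [8]. Equation (5) gives

$$
q_1=q_2=q_3/\sqrt2,\qquad p_1+p_2+\sqrt2\,p_3=0.\tag{11}
$$

An *adder* has a mirror imposing $p_4=0$ instead:

$$
q_3=(q_1+q_2)/\sqrt2,\qquad p_1=p_2=-p_3/\sqrt2.
$$

A *scaler* is a Michelson interferometer with reflection coefficients $e^{\pm i\delta}$ on ports 3 and 4, and a phase $-\pi/2$ on port 2. Its scattering matrix is $\left(\begin{smallmatrix}\cos\delta&\sin\delta\\\sin\delta&-\cos\delta\end{smallmatrix}\right)$, which is equivalent to

$$
q_2=\mu q_1,\qquad p_1=-\mu p_2,\qquad \mu=\tan(\delta/2).
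$$

The factor $\mu$ can be any real number.

### 2.4. Ideal Transformers

An *ideal transformer* with real matrix $L$ has the port relation

$$
q_{\rm out}=Lq_{\rm in},\qquad p_{\rm in}=-L^Tp_{\rm out}.
$$

The adder and the scaler are ideal transformers. So is the tap, with port 1 as input. Cascading transformers multiplies their matrices. If separate groups of outputs, carrying $L_1q,L_2q,\dots$, are joined to devices with forms $F_1,F_2,\dots$, the resulting device has the form

$$
F_1(L_1q)+F_2(L_2q)+\cdots.\tag{12}
$$

Suppose $L$ is computed by a straight-line program with $n_{\rm in}$ inputs, $g$ gates and $o$ outputs. A gate forms a combination of two earlier values with nonzero real coefficients. An output is a real multiple of an input or gate value. Assume that every value is used at least once.

Let each wire carry a known nonzero multiple of its value. A gate then needs one scaler, to set the ratio of its operands, and one adder. An output needs one scaler. A value used $u$ times needs $u-1$ taps, so there are $(2g+o)-(n_{\rm in}+g)$ taps in all. The transformer therefore contains

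$$
3g+2o-n_{\rm in}\tag{13}
$$

beam splitters.

## 3. A Universal Directionally-Unbiased Multiport

The design has two parts. A crossbar with about $N^2/3$ taps can vary its response in every direction around one reference matrix. A transformer with $O(N)$ beam splitters subtracts that reference and magnifies the remainder.

### 3.1. Crossbar Design

Let $N\ge2$, and set

$$
m=\left\lfloor\frac{N+1}{3}\right\rfloor,\qquad w=N-2m+1,\qquad\text{so that}\quad m\le w\le\frac{N+5}{3}.
$$

Label the ports modulo $N$. Call a pair $\{j,l\}$ *distant* if its cyclic distance is at least $m$. The distant partners of $j$ are the $w$ consecutive labels $j+m,\dots,j+N-m$.

Each external port $j$ is the end of a *bus*. The bus starts at a mirror and passes through $w$ taps, with port 1 of each tap facing the mirror and port 2 facing outward. There is a phase shifter after the mirror and after each tap. The $k$th tap of bus $j$ is assigned to the partner $j+m+k-1$. For each distant pair, a *cross-link* joins the third ports of the two assigned taps. The crossbar has $Nw$ beam splitters.

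In the reference setting, every bus phase is $0$, every cross-link phase is $\pi/4$, and every end mirror imposes $p=-2wq$.

Prescribe the external values $q_1,\dots,q_N$. By Equation (11), $q=q_j$ along the whole of bus $j$, and $q=\sqrt2q_j$ at the third port of each of its taps. By Equation (8), the cross-link to bus $l$ has $p=\sqrt2q_j-2q_l$ at its end on bus $j$.

Let $J_{j,k}$ be the value of $p$ at port 2 of the $k$th tap, and let $J_{j,0}=-2wq_j$ be its value at the end mirror. Equation (11) gives

$$
J_{j,k}=J_{j,k-1}+2q_j-2\sqrt2\,q_{j+m+k-1}.
$$

With the interval sums $\sigma_{j,k}=q_j+\cdots+q_{j+k-1}$ and $\sigma_{j,0}=0$, the solution is

$$
J_{j,k}=2(k-w)q_j-2\sqrt2\,\sigma_{j+m,k}.\tag{14}
$$

The external value is $p_j=J_{j,w}$. The reference response matrix $X_0$ thus has the form

$$
F_0(q)=-4\sqrt2\sum_{\{j,l\}\ \rm distant}q_jq_l.\tag{15}
$$

These equations, with Equation (5) at the mirrored ports, determine every internal variable. The square linear system describing the crossbar is therefore nonsingular. For all nearby phases $\boldsymbol\theta$, the crossbar has a response matrix $X(\boldsymbol\theta)$ that depends smoothly on $\boldsymbol\theta$.

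### 3.2. Tunability of the Crossbar

Let $\mathcal T$ be the real span of the derivatives (10) at the reference setting. We show that $\mathcal T$ contains every quadratic form.

**Phases at the end mirrors.** These give $(1+4w^2)q_j^2$. Hence $q_j^2\in\mathcal T$ for all $j$.

**Cross-link phases.** These give

$$
2q_j^2+(\sqrt2q_j-2q_l)^2=4q_j^2+4q_l^2-4\sqrt2\,q_jq_l.
$$

Hence $q_jq_l\in\mathcal T$ for every distant pair.

**Remaining bus phases.** These give $q_j^2+J_{j,k}^2$ for $1\le k\le w$. In the square of Equation (14), the product $q_j\sigma_{j+m,k}$ involves only distant pairs, so it already lies in $\mathcal T$. It follows that $\sigma_{j,k}^2\in\mathcal T$ for all $j$ and all $k\le w$. For $2\le k\le w$,

$$
2q_jq_{j+k-1}=\sigma_{j,k}^2-\sigma_{j,k-1}^2-\sigma_{j+1,k-1}^2+\sigma_{j+1,k-2}^2.
$$

Since $w\ge m$, this supplies every pair at cyclic distance $1,\dots,m-1$.

All monomials have now been obtained, so the derivative of $\boldsymbol\theta\mapsto X(\boldsymbol\theta)$ is onto the real symmetric matrices. By the inverse function theorem, there is an $\varepsilon_N>0$ such that

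$$
\text{every real symmetric }Y\text{ with }\|Y\|<\varepsilon_N\text{ equals }X(\boldsymbol\theta)-X_0\text{ for some }\boldsymbol\theta.\tag{16}
$$

### 3.3. Realization of Every Symmetric Unitary Matrix

The matrix $X_0$ is dense, but its form is cheap to compute. Use the labels $1,\dots,N$, and put $s_k=q_1+\cdots+q_k$, with $s_k=0$ for $k\le0$. Then

$$
\sum_{\{j,l\}\ \rm distant}q_jq_l=\sum_{j=m+1}^Nq_jt_j,\qquad t_j=s_{j-m}-s_{j-N+m-1}.
$$

The sums $s_2,\dots,s_{N-m}$ take $N-m-1$ gates. Only $m-1$ of the $t_j$ need a subtraction. The total is $g=N-2$ gates.

For a real parameter $\lambda$, build a transformer with the following $o=3N-2m$ outputs:

- the values $\lambda q_1,\dots,\lambda q_N$, which are joined to the crossbar;
- for each $j=m+1,\dots,N$, the values $\lambda q_j$ and $-2\sqrt2\lambda t_j$, which are joined to each other through a $\pi/2$ shifter.

The second group contributes $4\sqrt2\lambda^2\sum_jq_jt_j=-\lambda^2F_0(q)$. By Equation (12), the whole device has the response matrix

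$$
\lambda^2\left[X(\boldsymbol\theta)-X_0\right].
$$

Given any real symmetric $X$, choose $\lambda$ with $\|X\|<\lambda^2\varepsilon_N$ and apply statement (16) to $Y=X/\lambda^2$. The response is then exactly $X$. The parameter $\lambda$ affects only the phases of the output scalers, so the layout is the same for all targets.

By Equation (13), the transformer has $8N-4m-6$ beam splitters. Using $m\ge(N-1)/3$, the total is

$$
Nw+8N-4m-6\;\le\;\frac{N(N+5)}3+\frac{20N-14}{3}\;<\;\frac{N(N+25)}3.\tag{17}
$$

**This layout realizes every real symmetric response matrix. With lead phases, it realizes every symmetric unitary scattering matrix** (Section 2.2). This proves the upper bound in (2). In particular, in every dimension, one device can be switched among the Grover coin, the Fourier coin and every other symmetric coin.

## 4. Realization of Arbitrary Unitary Matrices

The matrix (1) is symmetric, so Section 3 applies to it, but at a cost of about $4N^2/3$ beam splitters. To halve this, we split the problem among many small multiports whose parameters add up to only $N^2(1+o(1))$.

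### 4.1. Reduction to a Hermitian Form

Write $U=e^{2i\gamma}\mathcal C(K)$ with $K$ Hermitian. For $x,y\in\mathbb R^N$, put $z=x+iy$. The real quadratic form $z^\dagger Kz$ in the variables $(x,y)$ has the symmetric matrix

$$
\mathcal X=\begin{pmatrix}\operatorname{Re}K&-\operatorname{Im}K\\\operatorname{Im}K&\operatorname{Re}K\end{pmatrix}.
$$

Direct multiplication shows that

$$
W=\frac1{\sqrt2}\begin{pmatrix}I&I\\-iI&iI\end{pmatrix}\quad\text{satisfies}\quad
\mathcal XW=W\begin{pmatrix}K&0\\0&K^T\end{pmatrix},\qquad
W^TW=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
$$

The matrix $W$ is the transmission matrix of $N$ parallel beam splitters, each with a phase $-\pi/2$ on one output. Place this layer in front of a device with response matrix $\mathcal X$. The scattering matrix becomes

$$
W^T\mathcal C(\mathcal X)W=\begin{pmatrix}0&\mathcal C(K)^T\\\mathcal C(K)&0\end{pmatrix}.
$$

Lead phases $\gamma$ turn this into $S_U$. It remains to realize the form $z^\dagger Kz$.

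### 4.2. Hermitian Forms as Combinations of Real Squares

Let $k=\lceil\sqrt N\rceil$. For $u\in\mathbb C^k$ and $t\in\mathbb C$, define the real linear form

$$
\rho_t(u)=\operatorname{Re}\sum_{j=1}^kt^ju_j.
$$

With $\eta_s=\sum_{j+l=s}u_ju_l$, its square is given by

$$
4\rho_t(u)^2=2\sum_{j,l=1}^kt^j\bar t^{\,l}\,u_j\bar u_l+\sum_{s=2}^{2k}\left(t^s\eta_s+\bar t^{\,s}\bar\eta_s\right).\tag{18}
$$

The right side contains $k^2+4k-2$ distinct monomials in $t$ and $\bar t$. They are distinct because the powers in $\rho_t$ start at $1$.

Let $G$ be a power of two with $4k<G\le8k$. Consider the grid of points $t=\varrho\,e^{2\pi i\nu/G}$, where $\varrho=1,\dots,2k+1$ and $\nu=0,\dots,G-1$. The monomials are linearly independent on this grid. Indeed, suppose a combination of them vanishes there. On each circle it is a trigonometric polynomial of degree at most $2k$ with more than $4k$ zeros, so it vanishes on that circle. On each ray it is then a polynomial of degree at most $2k$ with $2k+1$ zeros, so it vanishes identically.

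Consequently, the squares $\rho_t^2$ at grid points have the same complex span as the coefficients in Equation (18). This span has dimension $D\le k^2+4k-2$ and contains every $u_j\bar u_l$. Choose a basis $\rho_1^2,\dots,\rho_D^2$ from among these squares.

For a Hermitian $k\times k$ matrix $h$, the form $u^\dagger hu$ is real and lies in the span. Its coefficients $c_s(h)$ in this basis are therefore real. Polarization gives

$$
\operatorname{Re}(u^\dagger hu')=\sum_{s=1}^Dc_s(h)\,\rho_s(u)\,\rho_s(u').\tag{19}
$$

### 4.3. Block Decomposition

Let $r=\lceil N/k\rceil$. Pad $z$ and $K$ with zeros, and divide $z$ into blocks $z_1,\dots,z_r\in\mathbb C^k$. For $\alpha<\beta$, write the corresponding block of $K$ as $K_{\alpha\beta}=h_1+ih_2$ with $h_1,h_2$ Hermitian. The angle $\varphi=\pi(\beta-\alpha)/r$ has $\sin\varphi\ne0$. Define Hermitian blocks

$$
K'_{\alpha\beta}=K'_{\beta\alpha}=h_1-h_2\cot\varphi,\qquad
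K''_{\alpha\beta}=K''_{\beta\alpha}=\frac{h_2}{\sin\varphi},
$$

together with $K'_{\alpha\alpha}=K_{\alpha\alpha}$ and $K''_{\alpha\alpha}=0$. For all $\alpha,\beta$ we then have

$$
K_{\alpha\beta}=K'_{\alpha\beta}+e^{i\pi(\beta-\alpha)/r}K''_{\alpha\beta}.
$$

Put $\tilde z_\alpha=e^{i\pi\alpha/r}z_\alpha$. Since $z^\dagger Kz$ is real, Equation (19) gives

$$
z^\dagger Kz=\sum_{s=1}^D\sum_{\alpha,\beta=1}^r\Big[c_s(K'_{\alpha\beta})\,\rho_s(z_\alpha)\rho_s(z_\beta)+c_s(K''_{\alpha\beta})\,\rho_s(\tilde z_\alpha)\rho_s(\tilde z_\beta)\Big].\tag{20}
$$

This is a sum of $2D$ real symmetric forms, each in $r$ variables. The variables are linear functions of $(x,y)$ that do not depend on $K$. By Equation (12), the form is realized by one fixed transformer followed by $2D$ copies of the $r$-port of Section 3.

### 4.4. Number of Beam Splitters

For one block and one radius, all grid values of $\rho_t$ are obtained from a fast Fourier transform of length $G$, with $O(k\log k)$ real gates [20]. There are $2r$ blocks $z_\alpha,\tilde z_\alpha$ and $2k+1$ radii. Delete zero and unused values, and absorb scalar multiplications into the gates and outputs. Every input remains in use, because Equation (20) holds for $K=I$.

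The program has $O(rk^2\log k)$ gates and $2Dr$ outputs. Since $k,r=O(\sqrt N)$, the transformer has $O(N^{3/2}\log N)$ beam splitters. Since $kr<N+k$, the small multiports together have at most

$$
2(k^2+4k-2)\,\frac{r(r+25)}3=\frac23N^2+O(N^{3/2})
$$

beam splitters. The layer $W$ adds $N$ more.

**One layout with $\frac23N^2+O(N^{3/2}\log N)$ beam splitters therefore realizes $S_U$ exactly for every $U\in U(N)$.** This proves the upper bound in (3).

## 5. Lower Bounds for Arbitrary Layouts

Fix a connected layout with $n\ge3$ leads, and let $d$ be the dimension of its set of scattering matrices. We use two standard facts of semialgebraic geometry [21]. The image of a smooth semialgebraic map has dimension equal to the maximal rank of its derivative. Taking the closure of a semialgebraic set does not change its dimension.

By Section 2.1, $d$ is thus the maximal rank of the derivative of $S$ over regular settings. The maximum is attained on an open set, so it suffices to bound the rank on a dense set. We obtain two bounds from two symmetries and then combine them.

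### 5.1. Phase Symmetry

There are $E+M+n$ phases. At any beam splitter, adding a phase $\chi$ at ports 1 and 2 and subtracting it at ports 3 and 4 leaves $S$ unchanged.

These $B$ variations are independent. If a combination of them changes no phase, then $\chi=0$ at a beam splitter with a lead, and $|\chi|$ agrees at the two ends of every link. Connectedness forces $\chi=0$ everywhere. Hence

$$
d\le E+M+n-B=B+\frac{M+n}{2}.\tag{21}
$$

### 5.2. Reduction to a Core Graph

A beam splitter with three mirror units acts as a single mirror unit. Replacing it by one lowers $B$ and loses no scattering matrix. Repeat this until none remains. Let $B_j$ count the beam splitters with exactly $j$ ports not closed by mirrors. Then $B=B_2+B_3+B_4$ and $M=2B_2+B_3$, so Equation (21) becomes

$$
d\le B_4+\tfrac32B_3+2B_2+\tfrac12n.\tag{22}
$$

The *core graph* has the beam splitters counted by $B_3$ and $B_4$ as its nodes, of degrees three and four. Its edges are the maximal chains of links, leads and beam splitters with two mirrors. Because $n\ge3$, no edge joins two leads. Including the external edges, there are $(4B_4+3B_3+n)/2$ edges.

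A beam splitter with two mirrors has nonzero transmission for generic phases. If the mirrors are on the same side, it is a Michelson interferometer. Otherwise, its transmission is a rational function of the two reflection coefficients that equals $\pm1/\sqrt2$ when both vanish, so it is not identically zero.

For generic phases, each edge $e$ therefore relates the vectors $(q,p)^T$ at its two ends by an invertible real matrix $A_e$. By Equation (9), its determinant is $\pm1$, with the sign fixed by the orientation conventions.

At each node of degree three, use the symmetry of Section 5.1 to make the mirror impose $q=0$, absorbing the phases into the adjacent edges. The node then imposes

$$
(q_1,q_2,q_3)\propto\kappa,\qquad\kappa\cdot(p_1,p_2,p_3)=0,\tag{23}
$$

where $\kappa=(1,1,\sqrt2)$ up to order and signs.

Now enlarge the model by letting each $A_e$ be any real matrix with the same determinant. Each edge has three parameters. The matrix $S$ is a smooth function of $A=(A_e)$ on the open set where the incoming amplitudes determine the state uniquely. Generic regular settings map smoothly into this set, since a nonzero solution with no incoming light would extend to a bound state. It is therefore enough to bound the rank in the enlarged model.

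### 5.3. Symmetry of the Nodes

Every node has a three-dimensional group of symmetries acting on $(q,p)^T$ at its ports.

- **Degree four.** Apply any $\Gamma\in SL(2,\mathbb R)$ at ports 1 and 2, and apply $Z\Gamma Z$ at ports 3 and 4, where $Z=\operatorname{diag}(1,-1)$. This preserves Equation (5).
- **Degree three.** Apply the transformations generated by $\xi_j=\left(\begin{smallmatrix}\tau&0\\\zeta_j&-\tau\end{smallmatrix}\right)$ at ports $j=1,2,3$, subject to $\sum_j\kappa_j^2\zeta_j=0$. These preserve Equation (23).

Absorbing these transformations into the adjacent $A_e$ leaves $S$ unchanged. We claim that the resulting $3(B_3+B_4)$ variations of $A$ are independent for generic $A$.

Suppose a combination of them leaves $A$ unchanged to first order. It assigns a traceless generator $\xi$ to each node port. The generators at the two ends of an internal edge are conjugate by $A_e$, and $\xi=0$ on external edges. Also, $\det\xi$ has the same value at all ports of a node. By connectedness, $\det\xi=0$ everywhere. Thus $\tau=0$ at every node of degree three, and a nonzero generator at such a node has the line $q=0$ as its kernel.

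Assume that $\xi\ne0$ on some edge. Let $\mathcal E$ be the set of edges reachable from it by passing only through nodes of degree four. Then $\xi\ne0$ throughout $\mathcal E$, so $\mathcal E$ contains no external edge.

The edges of $\mathcal E$ have an even number of ends, and those at nodes of degree four come in groups of four. The number of ends at nodes of degree three is therefore even. It is not zero, since otherwise $\mathcal E$ would form a component without leads.

Consequently, two distinct ports of degree-three nodes are joined by a path in $\mathcal E$ that repeats no edge and passes only through nodes of degree four. Along this path, $\ker\xi$ is transported by a product of matrices $A_e^{\pm1}$ and fixed factors $I$ or $Z$. The product must map the line $q=0$ to itself. Since no edge is repeated, this is a nontrivial algebraic condition on $A$. There are finitely many such paths, so generic $A$ satisfies none of these conditions. This proves the claim.

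Subtracting the independent symmetries from the number of parameters gives

$$
d\le\tfrac32(4B_4+3B_3+n)-3(B_4+B_3)=3B_4+\tfrac32B_3+\tfrac32n.\tag{24}
$$

The rank bound extends from generic $A$ to the whole open set of Section 5.2, because rank is lower semicontinuous.

### 5.4. Minimum Number of Beam Splitters

Add three quarters of inequality (22) to one quarter of inequality (24). The coefficients of $B_2$, $B_3$ and $B_4$ all become $3/2$:

$$
d\le\frac32B+\frac34n.\tag{25}
$$

This also holds for the original layout, since the reduction in Section 5.2 only lowered $B$.

The symmetric unitary matrices have dimension $N(N+1)/2$, with $n=N$. The matrices $S_U$ have dimension $N^2$, with $n=2N$. In either family, almost every target couples all leads, so its layout is connected once components without leads are discarded. Inequality (25) gives

$$
B\ge\frac{N(2N-1)}6\qquad\text{and}\qquad B\ge\frac23N^2-N,
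$$

respectively.

Only finitely many layouts have fewer beam splitters than these bounds, and each reaches a subset of lower dimension. **Almost every target therefore needs this many beam splitters, whichever layout is chosen for it.** This completes the proof of (2) and (3).

## 6. Comparison between Directional and Directionally-Unbiased Devices

Inequality (21) identifies the source of the saving. For arbitrary unitaries it gives

$$
B\ge N(N-1)-\frac M2.
$$

Without mirrors, the Reck and Clements count is exactly optimal, even when loops are allowed. Reducing it by a constant factor requires a number of mirror units of order $N^2$.

For symmetric targets, the same inequality gives $B\ge(N^2-M)/2$. A *folded* design is a directional mesh followed by $N$ mirrors, in the manner of the reversible tritter [9,10]. A universal folded design thus needs at least $N(N-1)/2$ beam splitters. The layout of Section 3 uses fewer than every such design for $N\ge53$, and fewer than a Reck mesh for $N\ge14$. At $N=200$, Equation (17) gives 14,726 beam splitters. The lower bound is 13,300, a folded design needs at least 19,900, and a Reck mesh has 39,800.

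The ring multiport of [8,9] has $B=M=n=N$, and hence $d\le2N$. It cannot realize all symmetric matrices for $N\ge4$, even with every link phase adjustable.

**Table 1.** Numbers of balanced beam splitters. A tunable mixer counts as two.

| Design | Matrices realized | Beam splitters |
|---|---|---|
| Ring multiport [8,9] | At most $2N$ parameters | $N$ |
| Any universal folded design | All symmetric unitaries | $\ge N(N-1)/2$ |
| **Section 3** | All symmetric unitaries | $<N(N+25)/3$ |
| Any layout | All symmetric unitaries | $\ge N(2N-1)/6$ |
| Reck, Clements [1,2] | All of $U(N)$ | $N(N-1)$ |
| Any layout without mirrors | All of $U(N)$ | $\ge N(N-1)$ |
| **Section 4** | All of $U(N)$ | $\frac23N^2+O(N^{3/2}\log N)$ |
| Any layout | All of $U(N)$ | $\ge\frac23N^2-N$ |

These counts exclude mirrors, phase shifters and crossings, and they concern ideal components at one frequency. The new layouts rely on multiple reflections and so require a long coherence length, as the ring multiport does. The crossbar phases are obtained from the inverse function theorem, and we have not estimated $\varepsilon_N$, the bandwidth or the sensitivity to loss. For arbitrary unitaries, the improvement is asymptotic in $N$.

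## 7. Summary

In a network of balanced beam splitters, mirrors and phase shifters, each beam splitter supports at most $3/2$ independent parameters, apart from a term proportional to the number of leads. Without mirrors it supports only one. A crossbar of mirror-terminated beam splitters attains the value $3/2$ to leading order and yields exactly universal devices. As a result,

$$
B_{\rm sym}(N)=\tfrac13N^2+O(N),\qquad B_{\rm uni}(N)=\left(\tfrac23+o(1)\right)N^2.
$$

Removing directional bias therefore lowers the cost of arbitrary symmetric coins, and also that of arbitrary unitary transformations. The exact lower-order terms and the trade-off with bandwidth remain open.
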